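\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\eps{\varepsilon}
\def\top{\mathrm{top}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Entropy on analytic sets: sharp values and intermediate values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the entropy $h^l_{\top}(f)$ of a holomorphic map acting on local analytic sets of dimension $l$, introduced by De Th\'elin and Vigny. For every endomorphism of $\P^k$ of degree $d$, with Green current $T$, we show that $h^{k-q}_{\top}(f)=q\log d$ as soon as $T^q$ and $T^{q+1}$ have different supports. This was known for generic maps of $\P^2$.

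On $\P^2$ we give a formula for $h^1_{\top}(f)$ that holds for every map. For each $d\geq3$, we show that the values of $h^1_{\top}$ are dense in $[0,\log d]$ and that they are not given by the entropies of saddle measures.
\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020):} 37B40, 37F80, 32H50.

\section{Introduction}

Let $f$ be a surjective holomorphic self-map of a compact K\"ahler manifold $(X,\omega)$ of dimension $k$. Its dynamical degrees are
\[d_j=\lim_{n\to\infty}\Big(\int_X(f^n)^*\omega^j\wedge\omega^{k-j}\Big)^{1/n},\]
and $h_{\top}(f)=\log\max_jd_j$ by the theorems of Gromov and Yomdin \cite{Gr1,Yo}.

De Th\'elin and Vigny \cite{DV} replaced points by local analytic sets in the definition of entropy. Let $X_l^{\delta,n}$ be the family of sets $W\subset X$ containing a point $x$ such that $W\cap B(x,e^{-n\delta})$ is an analytic subset of this ball, of pure dimension $l$ and of volume at most $1$. A subfamily is \emph{$(n,\delta)$-separated} if any two of its members satisfy $\dist(f^j(W),f^j(W'))\geq\delta$ for some $0\leq j<n$. Here the distance between two sets is the infimum of the distances between their points. Then
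\[h^l_{\top}(f):=\varlimsup_{\delta\to0}\varlimsup_{n\to\infty}\frac1n\log\max\{\#E:\ E\subset X_l^{\delta,n}\text{ is }(n,\delta)\text{-separated}\}.\]
They proved, even for meromorphic maps, that
\begin{equation}\label{upper}
h^l_{\top}(f)\leq\log\max_{j\leq k-l}d_j.
\end{equation}

For an endomorphism of $\P^k$ of degree $d\geq2$, let $T$ be the Green current and $J_q:=\supp T^q$. Equality in \eqref{upper} is obtained in \cite{DV} in two cases. The first is when $f$ has a hyperbolic ergodic measure with the right entropy and at least $l$ negative exponents. The second is when $l=1$ and $f$ is a \emph{generic} endomorphism of $\P^2$ with $J_1\neq J_2$; genericity is needed there to bound the genus of preimages of lines \cite{DT}. It is also shown in \cite{DV} that $h^1_{\top}=0$ for Latt\`es maps of $\P^2$.

We first remove the genericity assumption and the restriction on the dimensions.

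\begin{theorem}\label{A}
Let $f$ be any holomorphic endomorphism of $\P^k$ of degree $d\geq2$, and let $1\leq q\leq k-1$. If $J_q\neq J_{q+1}$, then
\[h^{k-q}_{\top}(f)=q\log d.\]
\end{theorem}

The same argument dispenses with the hyperbolic measure when the largest degree is involved.

\begin{theorem}\label{B}
Let $f$ be a surjective holomorphic self-map of a compact K\"ahler manifold of dimension $k$. If $d_q=\max_jd_j$, then $h^l_{\top}(f)=\log d_q$ for all $l\leq k-q$.
\end{theorem}

Theorem~\ref{A} relies on the bound of De Th\'elin and Dinh \cite{Di} for the entropy outside $J_{q+1}$. A related infinitesimal result is Dujardin's construction of Fatou directions along $J_q\setminus J_{q+1}$ \cite{Du}. We obtain the analytic sets by applying the inverse function theorem in Yomdin's charts, which leads to the following quantity. Let $B_n(x,\rho)$ be the Bowen ball for the times $0,\dots,n-1$.

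\begin{definition*}
For $1\leq l\leq k-1$, put $\sigma_n:=\sum_{j<n}\omega^l\wedge(f^j)^*\omega^{k-l}$ and
\begin{gather*}
A_n(\eps,\rho):=\{x:\ \sigma_n(B_n(x,\rho))\geq e^{-\eps n}\},\\
H^l(f):=\inf_{\eps,\rho>0}\ \varlimsup_{n\to\infty}\frac1n\log^+\sigma_n(A_n(\eps,\rho)).
\end{gather*}
\end{definition*}

We shall see that $h^l_{\top}\geq H^l$ in general. In the plane, this computes the entropy with no hypothesis.

\begin{theorem}\label{C}
Every holomorphic endomorphism of $\P^2$ of degree $d\geq2$ satisfies $h^1_{\top}(f)=H^1(f)$.
\end{theorem}

Theorem~\ref{A} and the Latt\`es example suggest that $h^1_{\top}$ might take only the values $0$ and $\log d$ on $\P^2$, or that it might detect whether $J_1=J_2$. Both guesses are wrong.

\begin{theorem}\label{D}
Let $d\geq3$. On the endomorphisms of $\P^2$ of degree $d$ with $J_1=J_2$, the values of $h^1_{\top}$ form a dense subset of $[0,\log d]$ containing both endpoints.

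The value $\log d$ and a dense set of other values are attained by maps whose ergodic measures of positive entropy all have both Lyapunov exponents larger than some $c(f)>0$. The value $0$ is attained by maps that are not Latt\`es.
\end{theorem}

In particular, $h^1_{\top}$ is not the supremum of the entropies of ergodic measures with a non-positive exponent. We do not know whether every number in $[0,\log d]$ is a value, nor whether Theorem~\ref{D} holds for $d=2$.

Throughout, $c$ and $C$ are positive constants, independent of $n$, that may change from line to line.

\section{Computing $h^l_{\top}(f)$ from the mass of Bowen balls}

\subsection{Yomdin's parametrization}
Fix a finite atlas of $X$ whose charts extend to larger charts. We use Yomdin's theorem in the following form (\cite{Yo,Gr2}; see also \cite[Section 4.2]{Bu}).

\begin{proposition}[Yomdin]\label{yomdin}
For every $\eps>0$ there is $\rho_0(\eps)>0$ with the following property. Given $\rho>0$, there is $C$ such that every ball $B_n(x,\rho_0(\eps))$ is covered by the images of at most $Ce^{\eps n}$ maps $\psi:[0,1]^{2k}\to X$ of class $C^2$. For each of them and each $0\leq j<n$, the map $f^j\circ\psi$ has image of diameter less than $\rho$, and its derivatives of orders $1$ and $2$ are bounded by $C$.
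\end{proposition}

In particular,
\begin{equation}\label{local}
\sigma_n(B_n(x,\rho_0(\eps)))\leq Cne^{\eps n}.
\end{equation}

\subsection{Constructing graphs in Bowen balls}
A \emph{graph of size $r$} is the graph, in one of the charts, of a holomorphic map over a ball of radius $r$ in a coordinate $l$-plane. Its \emph{center} is the point above the center of the ball.

\begin{lemma}\label{graph}
Let $\eps>0$ and let $\rho\leq\rho_0(\eps)$ be small. For $n$ large and every $x\in A_n(\eps,\rho)$, the ball $B_n(x,2\rho)$ contains a graph of size $e^{-7\eps n}$.
\end{lemma}

\begin{proof}
For some $j<n$, the form $\omega^l\wedge(f^j)^*\omega^{k-l}$ gives mass at least $e^{-\eps n}/n$ to $B_n(x,\rho)$. Compare $\omega$ with the Euclidean forms in charts around $x$ and $f^j(x)$. We find $l$ coordinates $z_I$ of the first chart and $k-l$ coordinates $w_J$ of the second such that the holomorphic map
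\[\Psi=(z_I,w_J\circ f^j):B_n(x,2\rho)\to\C^k\]
has a real Jacobian whose integral over $B_n(x,\rho)$ is at least $ce^{-\eps n}/n$.

Among the maps $\psi$ of Proposition~\ref{yomdin}, keep those whose image meets $B_n(x,\rho)$. Their images lie in $B_n(x,2\rho)$. Put $a=e^{-3\eps n}$. For $n$ large, one of the maps $F=\Psi\circ\psi$ satisfies $\int|\det DF|\geq2a$. Since $F$ is bounded in $C^2$, there is a point $u$, at distance at least $ca$ from the boundary of the cube, with $|\det DF(u)|\geq a$. Hence $\|DF(u)^{-1}\|\leq C/a$.

By the inverse function theorem, $F$ has a $C^1$ inverse on the ball of center $F(u)$ and radius $ca^2\geq e^{-7\eps n}$. The map $\varphi=\psi\circ F^{-1}$ satisfies $\Psi\circ\varphi=\mathrm{id}$. Its differential is therefore complex linear, so $\varphi$ is holomorphic. The image under $\varphi$ of the $l$-dimensional ball through $F(u)$ parallel to $\C^l\times\{0\}$ is the required graph.
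\end{proof}

\begin{proposition}\label{lower}
We have $h^{l'}_{\top}(f)\geq H^l(f)$ for all $l'\leq l$.
\end{proposition}

\begin{proof}
We may assume $H^l(f)>0$. Let $\eps'>0$ and $\delta<\rho_0(\eps')/2$. Choose $\eps<\delta/7$, and then $\rho<\delta/4$ as in Lemma~\ref{graph}. By \eqref{local}, a maximal $(n,2\delta)$-separated subset of $A_n(\eps,\rho)$ has at least $\sigma_n(A_n(\eps,\rho))/(Cne^{\eps'n})$ points. The graphs that Lemma~\ref{graph} attaches to these points are $(n,\delta)$-separated.

For $n$ large, each graph is closed in the ball of radius $e^{-\delta n}$ around its center. By Cauchy's inequality its slope there is at most $Ce^{7\eps n}$, so its volume there is at most $(Ce^{(7\eps-\delta)n})^{2l}\leq1$. It thus belongs to $X_l^{\delta,n}$. In the same way, its restriction to a concentric $l'$-dimensional ball belongs to $X_{l'}^{\delta,n}$. Hence $h^{l'}_{\top}(f)\geq H^l(f)-\eps'$.
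\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}
Let $h_{\top}(f,K)$ be the entropy computed with separated subsets of a compact set $K$, which need not be invariant.

\begin{lemma}\label{criterion}
If $h_{\top}(f,K)\leq h\leq\varlimsup\frac1n\log\sigma_n(K)$, then $H^l(f)\geq h$.
\end{lemma}

\begin{proof}
Fix $\eps,\rho>0$. For $n$ large, a maximal $(n,\rho)$-separated subset of $K\setminus A_n(\eps,\rho)$ has at most $e^{(h+\eps/2)n}$ points. The corresponding Bowen balls cover this set, and each has mass less than $e^{-\eps n}$. So $\sigma_n(K\setminus A_n(\eps,\rho))\leq e^{(h-\eps/2)n}$, which forces $\varlimsup\frac1n\log\sigma_n(A_n(\eps,\rho))\geq h$.
\end{proof}

For Theorem~\ref{A}, take $l=k-q$ and a closed ball $K$ centered on $J_q$ and disjoint from $J_{q+1}$. Since $d^{-qn}(f^n)^*\omega^q\to T^q$, we have $\sigma_n(K)\geq cd^{qn}$. By \cite[Theorem 2.1]{Di}, every compact set disjoint from $J_{q+1}$ has entropy at most $q\log d$. Lemma~\ref{criterion} and Proposition~\ref{lower} give $h^l_{\top}(f)\geq q\log d$, and \eqref{upper} gives the reverse inequality.

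For Theorem~\ref{B} with $0<q<k$, argue in the same way with $l=k-q$, $K=X$ and $h=\log d_q=h_{\top}(f)$. The case $q=k$ is the Gromov--Yomdin theorem, and the case $q=0$ follows from \eqref{upper}. \qed

\section{Proof of Theorem \ref{C}}

\subsection{Strategy of the proof}
It remains to show that $h^1_{\top}(f)\leq H^1(f)$. Curves whose images have a large area give almost closed currents, and B\'ezout's theorem prevents these from being separated. This idea is used for Latt\`es maps in \cite{DV}. Here we apply it from a stopping time on, and before that time we find Bowen balls of large mass.

Let $\omega$ be the Fubini--Study form and $\omega_n=\sum_{j<n}(f^j)^*\omega$, so that $\sigma_n=\omega\wedge\omega_n$. Let $Z$ be an analytic curve of a small ball $B(y,s)$, passing through $y$. Lelong's inequality, applied to the graph of $(f,\dots,f^{n-1})$ as in \cite{Gr1}, gives
\begin{equation}\label{lelong}
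\int_{Z\cap B_n(y,s)}\omega_n\geq cs^2.
\end{equation}
Moreover, by \cite{ATU}, one of the two coordinate projections of $Z$ has area at least $cs^2$, counted without multiplicity.

Fix $\eps,\rho>0$ and $0<h<h^1_{\top}(f)$. There are arbitrarily small $\delta$ such that, for infinitely many $n$, the family $X_1^{\delta,n}$ has an $(n,\delta)$-separated subfamily $E$ with $\#E\geq e^{hn}$. Put $r=e^{-\delta n}$. We may assume that each $W\in E$ is a curve of area at most $1$ in a ball $B(x,r)$, with $x\in W$.

\subsection{Finding a common stopping time}
Let $\chi$ be a cut-off function supported in $B(x,r)$ and equal to $1$ on $B(x,r/2)$, whose derivatives of order $i\leq2$ are $O(r^{-i})$. Write $T=\omega+dd^cu$ with $u$ continuous. Since $(f^j)^*\omega=d^jT-dd^c(u\circ f^j)$, Stokes' formula gives, uniformly in $j$,
\[a_j:=\int_W\chi^2(f^j)^*\omega=d^jb+O(r^{-2}),\qquad b:=\int_W\chi^2T\geq0.\]
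Let $\tau(W)$ be the first $j<n$ with $d^jb\geq2r^{-3}$, or $n$ if there is none. For $n$ large, $a_j\leq3r^{-3}$ when $j<\tau(W)$, and $a_j\geq r^{-3}$ when $\tau(W)\leq j<n$.

In the second case, consider the positive current $S=a_j^{-1}(f^j)_*(\chi^2[W])$, which has mass $1$. For a $1$-form $\theta$ bounded by $1$, the Cauchy--Schwarz inequality gives
\[|\langle dS,\theta\rangle|=\frac2{a_j}\Big|\int_W\chi\,d\chi\wedge(f^j)^*\theta\Big|\leq Cr^{-1}a_j^{-1/2}\leq Cr^{1/2}.\]
Two non-zero positive closed $(1,1)$-currents on $\P^2$ have intersecting supports. By compactness, for $n$ large, the supports of any two such currents $S$ are at distance less than $\delta$.

Choose $E'\subset E$ with $\#E'\geq e^{hn}/(n+1)$ on which $\tau(W)$ takes a constant value $\tau$. By the above, $E'$ is $(\tau,\delta)$-separated. If $L>1$ is a Lipschitz constant of $f$, then $\#E'\leq C\delta^{-4}L^{4\tau}$. Hence $\tau\geq hn/(5\log L)$ for $n$ large.

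\subsection{Producing Bowen balls of large mass}
Let $W\in E'$ and $W'=W\cap B(x,r/4)$. We have $\int_{W\cap B(x,r/2)}\omega_\tau\leq3nr^{-3}$. By \eqref{lelong}, $W'$ is therefore covered by at most $Cnr^{-5}$ balls $B_\tau(y,r/4)$ with $y\in W'$. Some coordinate projection $\pi(W')$ has area at least $cr^2$. So for one of these centers, say $y_W$, the set $\pi(B_\tau(y_W,r/4))$ has area at least $cr^7/n$.

Apply \eqref{lelong} to the lines $\pi^{-1}(w)$, for $w$ in this set, and integrate in $w$. We get
\[\sigma_\tau(B_\tau(y_W,r))\geq cr^9/n\geq r^{10}.\]
If $50\,\delta\log L\leq\eps h$, then $r^{10}\geq e^{-\eps\tau}$. For $n$ large, the balls $B_\tau(y_W,r)$, $W\in E'$, are then pairwise disjoint and contained in $A_\tau(\eps,\rho)$. Thus
\[\sigma_\tau(A_\tau(\eps,\rho))\geq e^{(h-10\delta)n}/(n+1).\]
As $cn\leq\tau\leq n$ and $\delta$ is arbitrarily small, $H^1(f)\geq h$. This proves Theorem~\ref{C}. \qed

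\section{Proof of Theorem \ref{D}}

\subsection{Strategy of the proof}
We construct maps that preserve a pencil of lines and have a saddle fixed point, whose stable multiplier has modulus $\lambda$. A disk that spends $m$ iterates near the saddle shrinks by $\lambda^m$. It can then follow $d^{n'}$ itineraries of length $n'$, along which it grows by about $2^{n'/2}$. A real structure keeps the critical orbits from returning, and this allows us to show that no other behavior gives more entropy. We shall obtain values arbitrarily close to
\begin{equation}\label{value}
\frac{\log(1/\lambda)}{\log(1/\lambda)+\frac12\log2}\,\log d,\qquad0<\lambda<1.
\end{equation}

We use the following facts about a rational map $g$ whose critical points are all strictly preperiodic \cite[\S19]{Mi}, \cite{PRS}. Its Julia set is $\P^1$. The exponents of its invariant measures are bounded below by a positive constant; in particular all its cycles are repelling. Finally, for connected sets $E\subset\P^1$,
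\begin{equation}\label{shrink}
\diam g^n(E)\leq c\quad\Longrightarrow\quad\diam E\leq Ce^{-cn}.
\end{equation}

\subsection{Constructing the base map}
Let $\mathrm{Ch}_d$ be the Chebyshev polynomial, $\mathrm{Ch}_d(\cos\theta)=\cos d\theta$. Compose $1-\mathrm{Ch}_d$ with the affine map sending $0,1$ to $\cos(2\pi/d),1$. Since $d\geq3$, a positive multiple $N$ of the result satisfies $N(t)=t^2+O(t^3)$. The finite critical values of $N$ are $0$ and some $b>0$. Its only zero in $\{|t-1|<1\}$ is $1$, with $N'(1)<0$, and $N'$ has no zero in $\{|t-1|<1/4\}$.

For small $\kappa>0$, put $Q(x)=1+\kappa^{-2}N(\kappa x)$, and put $Q=1+x^2$ for $\kappa=0$. For $x$ in a compact subset of $(0,\infty)$, let $x^*$ be the real number close to $-x$ with $Q(x^*)=Q(x)$. Set $a_0=(1+\sqrt2)^{1/2}$, $\alpha_0=1/a_0$, and
\[g(x)=a^*+\frac{a-a^*}{Q(x)}.\]

\begin{lemma}\label{base}
Along some sequence $\kappa\to0^+$, there are real numbers $a\to a_0$ and $\alpha\to\alpha_0$ such that $g(a)=\alpha^*$, $g(\alpha)=\alpha$, and all critical points of $g$ are strictly preperiodic.
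\end{lemma}

\begin{proof}
For $\kappa=0$ we have $g(x)=a(1-x^2)/(1+x^2)$, and the two equations read
\[a=\frac{\alpha(1+\alpha^2)}{1-\alpha^2},\qquad\alpha=\frac{a(a^2-1)}{a^2+1}.\]
They hold at $(a_0,\alpha_0)$, where both right-hand sides have derivative larger than $1$. The implicit function theorem gives a continuous solution $(a,\alpha)$ for small $\kappa\geq0$. The critical values $a=g(0)$ and $a^*=g(\infty)$ are sent to $\alpha^*$, and then to the non-critical fixed point $\alpha$. In particular, all cycles of the quadratic map $g_0$ obtained for $\kappa=0$ are repelling.

For $\kappa>0$ there is one more critical value, $w=a^*+(a-a^*)\kappa^2/(\kappa^2+b)$. It lies in the invariant interval $[a^*,a]$. It suffices to show that its orbit hits $0$ for arbitrarily small $\kappa$.

Suppose not. For $n\geq2$, the point $g^n(w)$ depends continuously on $\kappa$ and equals $\alpha_0$ at $\kappa=0$. So all these points are positive for all small $\kappa$. Now $g^2$ is strictly increasing along this orbit, because $g$ is strictly decreasing on $[0,a]$. Also $g^2(w)$ is close to $\alpha$ but different from it, hence not fixed by $g^2$. The sequence $(g^{2n}(w))_{n\geq1}$ is thus strictly monotone, and its limit is a non-repelling fixed point of $g^2$ in $[0,a]$. Letting $\kappa\to0$ gives a non-repelling cycle of $g_0$, a contradiction.
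\end{proof}

From now on $\kappa$ belongs to this sequence. Until the end of Subsection~\ref{pieces}, the symbols $O$, $o$ and $\asymp$ refer to $\kappa\to0$.

With $y=\kappa x$, the fixed point equation of $g$ is $(\kappa^2+N(y))(y-\kappa a^*)=\kappa^3(a-a^*)$. So $g$ has a real fixed point $\hat x$ with $\kappa\hat x\to1$. We use both $x$ and $t=(x-a^*)/(\hat x-a^*)$ as coordinates. In the second one, $g(t)=1/P(t)$ with $P=Q/Q(\hat x)$. With $\beta=1/(\kappa^2Q(\hat x))$, we have
\[P(1)=1,\qquad\beta\asymp\kappa^{-3},\qquad P/\beta\to N.\]

Let $\cS=\{|t-1|<3/4\}$. Since $N(t)/(t-1)$ has no zero on $\overline\cS$,
\begin{equation}\label{repel}
|P(t)-1|\asymp\beta|t-1|\quad\text{on }\cS.
\end{equation}
In particular $|t-1|=O(|g(t)-1|/\beta)$ whenever $t$ and $g(t)$ are both in $\cS$.

In the coordinate $x$, let $I=[-a_0-1,a_0+1]$, so that $g(I)\subset I$. Choose $\eta_0>0$ such that $|1+x^2|>1/2$ and $|\arg(1+x^2)|<\pi/6$ on the $3\eta_0$-neighborhood of $I$. Let $\cV$ be the $\eta_0$-neighborhood of $I$; all our estimates on $\cV$ also hold on the $2\eta_0$-neighborhood. There, $|dg/dx|\leq C_0$ with $C_0\geq2$ independent of $\kappa$. Since $t=O(\kappa)$ on $\cV\cup g(\cV)$, this set is disjoint from $\cS$.

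Put $\Pi(x)=(x-a)(x-a^*)(x-\alpha)(x-\alpha^*)$. For $\kappa=0$, a direct computation gives $(g_0')^2\,\Pi=-2\,\Pi\circ g_0$; that is, $g_0$ is a Latt\`es map. For small $\kappa$, the functions $(g')^2\,\Pi$ and $\Pi\circ g$ have the same zeros near $\overline\cV$, so their quotient tends uniformly to $-2$. The \emph{flat metric} $|dx|/|\Pi|^{1/2}$ is the quotient of a flat torus by an involution. Over $\cV$, the map $g$ lifts to local biholomorphisms of this torus, whose derivatives have modulus in $[e^{\chi_-},e^{\chi_+}]$, where
\[\chi_\pm\longrightarrow\tfrac12\log2.\]

Write $|E|$ for the flat diameter. Let $x_0,\dots,x_n$ be an orbit in $\cV$, and let $\gamma_n\in[e^{n\chi_-},e^{n\chi_+}]$ be the flat norm of $(g^n)'(x_0)$. The usual distortion estimate for expanding maps, applied to the lifts, gives
\begin{equation}\label{distortion}
|g^n(E)|\asymp\gamma_n|E|
\end{equation}
for path-connected sets $E\ni x_0$. This holds if $\gamma_n|E|$ is small, and also if all the $g^j(E)$, $j\leq n$, are small.

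\subsection{Constructing the maps and locating their critical orbits}\label{pieces}
Fix $s\in[0,3/4)$. Fix a real polynomial $G(z)=z^2+O(z^3)$ of degree $d$ with $d-2$ simple roots in $(-1/8,0)$. For a large constant $\Lambda$, independent of $\kappa$, define
\[R(z)=1-\frac s{\Lambda\beta}+\Lambda\beta G(z),\qquad f(t,z)=(t',z')=\Big(\frac1{P(t)},\frac{R(z)}{P(t)}-1\Big).\]
This is an endomorphism of $\P^2$ of degree $d$. It preserves the pencil of lines $t=\mathrm{const}$, which we call fibers, and acts on it by $g$. We give the fibers the metric $|dz|/\max(1,|t|)$, and write $\partial f$ for the derivative along them. In this metric the fiber maps are polynomials of degree $d$ whose leading coefficients are bounded below. Their critical points lie on the \emph{critical lines} $G'(z)=0$.

Let $\xi=|z|/\max(1,|t|)$. On $\{\xi\geq1/6\}$ we have $|G(z)|\geq c|z|^d$, so for $\Lambda$ large
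\begin{equation}\label{escape}
\xi\circ f=\frac{|R-P|}{\max(1,|P|)}\geq c\Lambda\xi^d-2\geq2\xi.
\end{equation}
This region is therefore attracted to the center of the pencil. It is mapped into $\cE:=\{\xi\geq1/4\}$.

The fiber $t=1$ is invariant, and $f$ acts on it by $F=R-1$. In the coordinate $u=\Lambda\beta z$, the map $F$ tends to $u^2-s$. So $0$ lies in the immediate basin of an attracting fixed point $\zeta_*$ of $F$, whose multiplier has modulus
\[\lambda\longrightarrow\sqrt{1+4s}-1.\]
The point $p_*=(1,\zeta_*)$ is a saddle. The set $\cP=\{F^j(0):j\geq1\}$ lies in $[-s/(\Lambda\beta),0]$. If $s>0$, then $\sup\cP<0$. If $s=0$, then $\lambda=0$.

Let $\cD=\{|z|<1/2\}$. For $z'\in\cD$, consider the equation
\begin{equation}\label{eq}
R(z)=(1+z')P(t).
\end{equation}
Over $\cV$, it prescribes for $G(z)$ a value of modulus $\asymp\kappa^2$ and argument in $(-2\pi/5,2\pi/5)$. Hence it has $d$ solutions
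\[z=\Phi_i(x,z'),\qquad1\leq i\leq d,\]
which are holomorphic on $\cV\times\cD$ and real at real points. Their ranges lie within $O(\kappa)$ of the roots of $G$, and at mutual distance at least $c\kappa$. Their partial derivatives are $O(\kappa)$ for $|z'|\leq1/4$. In particular, points of the critical lines above $\cV$ are mapped directly into $\cE$.

We call \emph{pieces} the holomorphic graphs over $\cD$ of the following two types.
\begin{itemize}
\item A \emph{V-piece} is a graph $x=\psi(z)$ with $\psi(\cD\cap\R)\subset I$, whose \emph{width} $\diam\psi(\cD)$ is at most $\kappa^{1/2}$.
\item An \emph{S-piece} is a graph $t=\psi(z)$ with $\psi$ real on $\cD\cap\R$, such that $|\psi(z)-1-z|\leq\beta^{-1/2}$ and $\psi(\zeta)=1$ for some $\zeta\in\cP$.
\end{itemize}
They lie over $\cV$ and over $\cS$, respectively. On an S-piece, $\psi'=1+o(1)$ for $|z|\leq1/4$.

\begin{lemma}\label{children}
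The image of a piece consists of $d$ pieces, called its children, and of a subset of $\cE$. The children of a V-piece of width $w$ are V-pieces of width at most $\kappa^{1/2}w$. An S-piece has one S-child and $d-1$ V-children. The image of a critical line consists of a piece and of a subset of $\cE$.
\end{lemma}

\begin{proof}
An image point with $z'\notin\cD$ and $|t'|\leq2$ is in $\cE$. So we have to solve \eqref{eq} for $z'\in\cD$, and to treat the points where $|P|<1/2$.

\emph{V-pieces.} Here $|P|$ is large. The map $z\mapsto\Phi_i(\psi(z),z')$ sends $\cD$ into a compact subset of $\cD$. It has a unique fixed point $\phi_i(z')$, which is holomorphic in $z'$ and real for real $z'$. The children are the graphs of $g\circ\psi\circ\phi_i$. Their widths are $O(\kappa w)$ by Cauchy's inequality.

\emph{S-pieces.} After division by $\beta$, equation \eqref{eq} with $t=\psi(z)$ converges uniformly to
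\[\Lambda G(z)=(1+z')N(1+z).\]
For $\Lambda$ large and $z'\in\overline\cD$, this limit equation has $d$ simple roots. One is $0$, one is $(1+z')N'(1)/\Lambda+O(\Lambda^{-2})$, and the others are close to the simple roots of $G$. By Rouch\'e's theorem, \eqref{eq} has exactly $d$ solutions in $\cD$, close to these roots. They are holomorphic in $z'$ and real for real $z'$.

For the $d-1$ solutions near the non-zero roots, $|P|\asymp\beta$. So $|x'-a^*|\asymp\kappa^2$, and they give V-pieces.

The last solution is close to $0$. At $z=\zeta$, the two sides of \eqref{eq}, divided by $\beta$, differ by $O(1/\beta)$. This solution is therefore $\zeta+O(1/\beta)=O(1/\beta)$. Then $R=1+O(1/\beta)$, and $t'=(1+z')/R=1+z'+O(1/\beta)$. This graph contains $f(1,\zeta)=(1,F(\zeta))$, so it is an S-piece.

If $|P(\psi(z))|<1/2$, then $\psi(z)=1+O(1/\beta)$ by \eqref{repel}, and again $z=O(1/\beta)$. So $\xi\circ f=|R-P|>1/4$.

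\emph{Critical lines.} The image of $z=z_0$ is the line $1+z'=R(z_0)t'$. For $z_0=0$, its part over $\cD$ is an S-piece. For the other critical points of $G$ we have $|R(z_0)|\asymp\beta$, and we get a V-piece. In both cases $|R-P|>1/4$ where $|P|<1/2$.
\end{proof}

\begin{lemma}\label{noncritical}
Let $s>0$, and consider an orbit that runs through S-pieces and then lands on a V-child. At all its points on the S-pieces, $|g'|$ and $|\partial f|$ are bounded below by a positive constant depending only on $f$.
\end{lemma}

\begin{proof}
At the last of these points, $z$ is close to a non-zero root of the limit equation above. So $G'(z)$ and $N'(t)$ stay away from $0$. Also $|1-t|<1/5$ and $|\arg(1-t)|<\pi/4$ there.

At the earlier points, $t-1$ and $z$ are $O(1/\beta)$, so $|g'|$ is large. Moreover
\[\frac{1-g(t)}{g(t)}=P(t)-1=|P'(1)|\,(1-t)\big(1+O(|1-t|)\big).\]
Going backwards, the first step changes $\arg(1-t)$ by less than $\pi/12$. All the other steps together change it by $o(1)$, by \eqref{repel}. Hence $|\arg(1-t)|<2\pi/5$ at these points. Since $z-\zeta=(1+o(1))(t-1)$, we get $\re z\leq\zeta\leq\sup\cP<0$. So $G'(z)$ stays away from $0$.
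\end{proof}

\subsection{Expansion along the fibers}\label{fibers}
We now fix a small $\kappa$, and constants may depend on $f$.

In the immediate basin of $\zeta_*$, take two hyperbolic disks $U'\Subset U$ centered at $\zeta_*$ and containing $0$. Choose $\eta>0$ so small that, over $|t-1|\leq\eta$, the S-pieces satisfy $z\in U'$ and the fiber maps send $U$ into a fixed compact subset of $U$. These maps then contract the hyperbolic metric of $U$ uniformly. Put $\cU=\{|t-1|\leq\eta\}\times U$. By this contraction and \eqref{repel}, an orbit $(p_j)$ that lies in $\cU$ for $i\leq j\leq i'$ satisfies
\begin{equation}\label{saddle}
\dist(p_j,p_*)\leq Ce^{-c\min(j-i,\,i'-j)}.
\end{equation}

Let $p_j=(t_j,z_j)$, $0\leq j\leq n$, be an orbit in $\{\xi<1/6\}$. Let $D_j$ be the disk $\{\xi<1/4\}$ in the fiber of $p_j$. Let $Y_j$ be the finite set of points of $D_j$ of the form $f^{j-i}(q)$, where $0\leq i<j$ and $q$ is a critical point of the fiber map over $t_i$. By Lemma~\ref{children}, these points lie on pieces.

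Call the time $j$ \emph{free} if $Y_j=\varnothing$. Call it \emph{regular} if it is free, or if $|t_j-1|\leq\eta$ and $z_j\notin U$. A \emph{block} is a maximal interval of non-regular times. Let $r_j$ be the number of regular times before $j$.

\begin{lemma}\label{expansion}\leavevmode
\begin{enumerate}
\item If $j$ is regular, then $|\partial f^j(p_0)|\geq ce^{cr_j}$.
\item A block $[i,i')$ splits at some $m$, with $t_j\in\cS$ for $i\leq j<m$ and $t_j\in\cV$ for $m\leq j<i'$. We have $p_j\in\cU$ for $i\leq j<m-C$. If $i'\leq n$, then $i'-m\geq c(m-i)-C$.
\item If a block starts at time $i$, then $r_i\geq ci$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the classical comparison of hyperbolic metrics off the postcritical set. Put $\Omega_j=D_j\setminus Y_j$. The preimage $\Omega_j'$ of $\Omega_{j+1}$ in the fiber of $p_j$ covers $\Omega_{j+1}$. By \eqref{escape} it lies in $\Omega_j\cap\{\xi<1/6\}$. So $f$ does not contract the hyperbolic metrics of the $\Omega_j$.

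At a regular time, either $\Omega_j=D_j$, or $\Omega_j\supset D_j\setminus\overline{U'}$ and $z_j\notin U$. In both cases the density of the metric of $\Omega_j$ at $p_j$ is bounded above and below. The hyperbolic distance from $p_j$ to the circle $\{\xi=1/6\}\subset\Omega_j\setminus\Omega_j'$ is bounded too. The inclusion $\Omega_j'\subset\Omega_j$ then contracts by a definite factor at $p_j$ \cite[Theorem 2.25]{Mc}. The chain rule gives (1).

(2) At a non-regular time, $t_j\in\cS\cup\cV$. The splitting follows from $g(\cV)\cap\cS=\varnothing$. For $i\leq j<m-C$, \eqref{repel} gives $|t_j-1|\leq\eta$, hence $p_j\in\cU$.

Suppose $m-i$ is large. The orbit of the critical point $(t_i,0)$ stays in $\cU$ during the same times, and approaches that of $p_i$ exponentially fast. As $f$ is Lipschitz, it remains very close to $p_j$ from time $m$ until time $m+c(m-i)-C$. A time at which $p_j$ is close enough to $Y_j$ is not regular, so (2) follows.

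(3) Let $[i,i')$ be a block followed by another one, and put $\ell=i'-m$. Suppose $\ell>0$. A point of $Y_{i'-1}$ comes from a critical point taken before time $m$, since those above $\cV$ escape at once. So it lies on a V-piece of width at most $\kappa^{\ell/2}$, and $\dist(x_{i'-1},I)\leq\kappa^{\ell/2}$. The next $\ell$ base points are within $(C_0\kappa^{1/2})^\ell<\eta_0$ of $I$, hence in $\cV$.

The time $i'$ is regular and lies over $\cV$, so it is free. No new critical orbit survives over $\cV$, so all these $\ell$ times are free. The block is thus followed by at least $\max(1,\ell)$ regular times. By (2), this number is at least $c(i'-i)$. Summing over the blocks gives (3).
\end{proof}

\begin{proposition}\label{supports}
We have $J_1=J_2$. There is $c>0$ such that both exponents of every ergodic measure of positive entropy are at least $c$.
\end{proposition}

\begin{proof}
The projection of $J_2$ to $\P^1$ is closed and totally invariant under $g$, so $J_2$ meets every fiber. Let $p\in J_1$; its orbit stays in $\{\xi<1/6\}$. At a free time $j$, the fiberwise inverse branch of $f^j$ sending $p_j$ to $p$ is defined on $D_j$. If there are infinitely many free times, Lemma~\ref{expansion}(1) and Koebe's theorem show that $p$ is a limit of preimages of points of $J_2$. Then $p\in J_2$.

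This applies to $p$ if $t_j\notin\cS\cup\cV$ infinitely often. It applies to an iterate of $p$ if $t_j\in\cV$ for all large $j$. In the remaining case $t_j\in\cS$ for all large $j$, so $t_j=1$ eventually. Thus $J_1\setminus J_2$ lies in countably many lines. These carry no mass for $T$, so $J_1=J_2$.

Now take a generic point of an ergodic measure of positive entropy. Its orbit stays in $\{\xi<1/6\}$ and does not converge to $p_*$. If all its blocks are finite, its exponent along the fibers is at least $c$, by Lemma~\ref{expansion}(1) and (3). Otherwise it eventually stays over $\cV$, where $|\partial f|\geq2$. The differential is triangular, so the other exponent is that of $g$, which is also at least $c$.
\end{proof}

For $s>0$, put $M=\log(1/\lambda)$. The next two subsections prove the following.

\begin{proposition}\label{computation}
If $s=0$, then $h^1_{\top}(f)=\log d$. If $s>0$, then
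\[\frac M{M+\chi_+}\log d\ \leq\ h^1_{\top}(f)\ \leq\ \frac M{M+\chi_-}\log d.\]
\end{proposition}

\subsection{Producing separated disks}
Start from an S-piece. Take its S-child $m-1$ times, then a V-child, and then any of the $d^{n'}$ sequences of $n'$ further children. Pull back the point $z=0$ of the last piece. This gives $d^{n'}$ real orbits $(p_j)_{0\leq j\leq m+n'}$. They are $\delta_0$-separated for some $\delta_0=\delta_0(f)>0$, because the ranges of the $\Phi_i$ are far apart. They lie in $\cU$ for $j\leq m-C$.

We construct through each $p_0$ a graph of size independent of $m$ and $n'$, whose first $m+n'$ images have diameter less than $\delta_0/4$. For any $\delta\leq\delta_0/2$ and $n'$ large, these graphs form a separated family in $X_1^{\delta,m+n'+1}$.

If $s=0$, take a small disk around $p_0$ in its fiber. By \eqref{saddle}, its $m$-th image has diameter at most $Ce^{-cm^2}$. With $m=\lceil(n')^{2/3}\rceil$, it stays small for $n'$ more iterates. Hence $h^1_{\top}(f)\geq\log d$, and equality holds by \eqref{upper}.

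If $s>0$, take $m=\lceil\chi_+n'/M\rceil$. Let $E$ be the disk of center $x_m$ and radius $\eta'\lambda^m$, where $\eta'$ is a small constant. Since $|x_m-a^*|\asymp\kappa^2$, the flat and Euclidean metrics are comparable on $E$. By \eqref{distortion}, the sets $g^j(E)$, $j\leq n'$, have diameter $O(\eta')$.

Pull back the line $z=0$ by the successive maps $\Phi_i$ of the orbit. We get a graph $\Sigma$ over $E$ through $p_m$. Its slope $dz/dx$ is at most $1$, by the bounds on the derivatives of $\Phi_i$ and $g$. The same holds for its first $n'$ images, so these have diameter $O(\eta')$. Moreover $\Sigma$ is uniformly transverse to the V-piece through $p_m$.

We now pull $\Sigma$ back along $p_{m-1},\dots,p_0$, using $x\in E$ as a parameter. At time $j$, let $e_j(x)$ be the difference between the $z$-coordinates of the pulled-back point and of the point of the $j$-th S-piece in the same fiber. By Lemma~\ref{noncritical} and transversality,
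\[e_{m-1}(x_m)=0,\qquad|e_{m-1}|\leq C\eta'\lambda^m,\qquad|e_{m-1}'(x_m)|\geq c.\]
Along the S-pieces, $|\partial f|$ is bounded below, and it differs from $\lambda$ by a summable error by \eqref{saddle}. So a fiber disk of small fixed radius at time $0$ is mapped univalently, with bounded distortion, onto a domain of size comparable to $\lambda^j$ at time $j<m$. The pull-back is therefore well defined, and
\[|e_j|\leq C\eta'\lambda^j,\qquad|e_0'(x_m)|\geq c\lambda^{-m}.\]
Parametrized by the unit disk, the disk obtained at time $0$ has diameter $O(\eta')$ and derivative at least $c\eta'$ at the origin. So it contains a graph of fixed size, and all its images up to time $m+n'$ have diameter $O(\eta')$. Since $n'/(m+n')\to M/(M+\chi_+)$, the lower bound follows.

\subsection{Control of the disks that stay small}
Let $s>0$ and $\theta=\chi_-/(M+\chi_-)$. In this subsection, the constants appearing in exponents and in bounds on times do not depend on $\eps$ or $\rho$.

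\begin{lemma}\label{trap}
Let $\eps$ be small, then $\rho$ small, then $n$ large. Let $\Delta$ be a graph of size $e^{-\eps n}$ with center $p_0$. Assume that, for $j\leq n$, the set $f^j(\Delta)$ lies in $\{\xi<1/6\}$ and has diameter at most $\rho$. Then
\[\dist(p_j,p_*)\leq\rho\qquad\text{for }C\eps n\leq j\leq(\theta-C\eps)n.\]
\end{lemma}

\begin{proof}
\emph{Step 1: the orbit reaches the saddle early.} By \eqref{shrink}, the projection of $\Delta$ to the base has diameter at most $e^{-cn}$. Parametrize $\Delta$ by the unit disk. Its fiber coordinate is then bounded, with derivative at least $ce^{-\eps n}$ at $0$. So this coordinate covers a disk of radius $e^{-3\eps n}$ around its value at $0$.

The fiber disk $\Delta'$ of center $p_0$ and radius $e^{-3\eps n}$ thus lies within $e^{-cn}$ of $\Delta$. For $j\leq n_1:=\lfloor c_1n\rfloor$, where $c_1>0$ depends only on $f$, the set $f^j(\Delta')$ lies within $e^{-cn/2}$ of $f^j(\Delta)$. Cauchy's inequality gives $|\partial f^j(p_0)|\leq Ce^{3\eps n}$ for these $j$.

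By Lemma~\ref{expansion}(1), at most $C\eps n$ of the times up to $n_1$ are regular. By Lemma~\ref{expansion}(3), some block starts at a time $i\leq C\eps n$ and lasts beyond $n_1/2$. Let $m$ be its splitting time. Since $i-1$ is regular, $\diam f^{i-1}(\Delta')\geq ce^{-3\eps n}$.

A fiber map, being a polynomial of degree $d$, sends a connected set of diameter $r\leq1$ containing a point $q$ onto a set of diameter at least $c\max(r^d,|\partial f(q)|r)$. By \eqref{saddle}, $|\partial f(p_j)|\geq c$ for all but a bounded number of $j\in[i,m)$. Hence
\begin{equation}\label{crude}
\diam f^j(\Delta')\geq e^{-C(\eps n+j)}\qquad\text{for }i\leq j\leq\min(m,n_1).
\end{equation}
If $m<n_1/2$, the contraction of the $\Phi_i$ gives $\diam f^m(\Delta')\leq C2^{m-n_1/2}$. Comparing with \eqref{crude}, we get $m\geq cn$ in all cases.

By \eqref{saddle}, it remains to show that $m\geq(\theta-C\eps)n$. We may assume $m<\theta n$.

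\emph{Step 2: size and position at time $m$.} By \eqref{saddle}, the orbit of the critical point $(t_i,0)$ is within $C\lambda^{j-i}$ of $p_j$ for $i\leq j\leq m$. It lands on a V-piece at time $m$. So $p_m$ is within $\lambda^me^{C\eps n}$ of a V-child of an S-piece, and $x_m$ stays away from the zeros of $\Pi$.

By Lemma~\ref{noncritical}, $f$ is uniformly bi-Lipschitz near $p_j$ for $i+C\leq j<m$. In a suitable norm near $p_*$, it multiplies distances by at least $\lambda e^{-\eps}$. This applies to $f^j(\Delta)$ for all but a bounded number of these $j$. At time $i+C$, the bound \eqref{crude} also holds for $\Delta$. Therefore
\begin{equation}\label{size}
\diam f^m(\Delta)\geq\lambda^me^{-C\eps n}.
\end{equation}

\emph{Step 3: the time spent over $\cV$.} Let $n'\leq n-m$ be maximal such that $t_m,\dots,t_{m+n'}\in\cV$. By Lemma~\ref{expansion}(2), $n'\geq cn$. Let $E$ be the projection of $f^m(\Delta)$ to the base, and let $\gamma$ be the flat norm of $(g^{n'})'(x_m)$.

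Consider two orbits that follow the same maps $\Phi_i$ from time $m$ to time $m+n'$. The bounds on the derivatives of $\Phi_i$ and $g$ give, by backward induction,
\begin{equation}\label{vertical}
|z_m-\tilde z_m|\leq|x_m-\tilde x_m|+\kappa^{n'/2}.
\end{equation}
Note that $\kappa^{n'/2}\leq e^{-cn}/\gamma$. From \eqref{size}, \eqref{vertical} and \eqref{distortion} we get
\begin{equation}\label{balance}
\lambda^me^{-C\eps n}\leq C|E|+\kappa^{n'/2}\leq C/\gamma.
\end{equation}
In particular $\chi_-n'\leq Mm+C\eps n$.

We claim that $n-m-n'\leq C\eps n$. Suppose $m+n'<n$, so that the orbit leaves $\cV$ at the next step. Applying \eqref{distortion} to the segment $[x_m,\re x_m]$ gives $|\im x_m|\geq c/\gamma$.

Next apply \eqref{vertical} to the orbit and its complex conjugate. This gives $|\im z_m|\leq|\im x_m|+\kappa^{n'/2}$. Since V-pieces are real and have small slope, Step 2 gives $|\im x_m|\leq\frac12|\im z_m|+\lambda^me^{C\eps n}$. These three inequalities imply $\lambda^m\geq e^{-C\eps n}/\gamma$.

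By \eqref{balance}, it follows that $|E|\geq e^{-C\eps n}/\gamma$. So $g^{n'}(E)$ has flat diameter, and hence spherical diameter, at least $e^{-C\eps n}$. The claim now follows from \eqref{shrink}.

We conclude that $\chi_-(n-m)\leq Mm+C\eps n$, that is, $m\geq(\theta-C\eps)n$.
\end{proof}

To bound $H^1(f)$ we need one more estimate. For $m\leq n$ and $2\rho\leq\rho_0(\eps)$,
\begin{equation}\label{mass}
\sigma_n(B_m(y,\rho))\leq Cn^3e^{\eps n}d^{n-m}.
\end{equation}
To see this, take $\chi=\prod_{j<m}\chi_j\circ f^j$, where $\chi_j$ is a cut-off function equal to $1$ on $B(f^j(y),\rho)$ and supported in $B(f^j(y),2\rho)$. Then $\pm dd^c\chi\leq Cm\,\omega_m$. For $j\geq m$ we can write
\[(f^j)^*\omega=d^{j-m+1}(f^{m-1})^*(\omega+dd^cu_j)\]
with $u_j$ uniformly bounded. Stokes' formula gives
\[\int\chi\,\omega\wedge(f^j)^*\omega\leq Cm\,d^{j-m}\sigma_m(B_m(y,2\rho)),\]
and \eqref{mass} follows from \eqref{local}.

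Take $\eps$ small, then $\rho$ small. For $y\in A_n(\eps^2,\rho)$, let $\tau(y)$ be the first time $j<n$ with $\xi(f^j(y))\geq1/6$, or $n$ if there is none. The iterates of $f$ have uniformly bounded derivatives on $\{\xi\geq1/6\}$. So $\sigma_n\leq Cn\,\sigma_{\max(\tau,1)}$ on the set where $\tau(y)=\tau$. The points with $\tau(y)\leq\eps n$ therefore have total mass at most $Cn^2d^{\eps n}$.

Let $\tau(y)=\tau>\eps n$. By Lemma~\ref{graph}, $B_n(y,2\rho)$ contains a graph of size $e^{-8\eps(\tau-2)}$. By \eqref{escape}, its images lie in $\{\xi<1/6\}$ up to time $\tau-2$. By Lemma~\ref{trap}, the orbit of $y$ is within $6\rho$ of $p_*$ from time $C\eps\tau$ to time $m=\lfloor(\theta-C\eps)\tau\rfloor$.

Since $f$ is Lipschitz, these points $y$ are covered by $e^{C\eps n}$ balls $B_m(\cdot,13\rho)$. Apply \eqref{mass} with $\tau$ in place of $n$, and sum over $\tau$. We get
\[\sigma_n(A_n(\eps^2,\rho))\leq e^{C\eps n}d^{(1-\theta)n}\]
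for $n$ large. By Theorem~\ref{C}, $h^1_{\top}(f)\leq(1-\theta)\log d$. This proves Proposition~\ref{computation}.

\subsection{Symmetric squares and end of the proof}
As $s$ runs over $(0,3/4)$, the number $\sqrt{1+4s}-1$ runs over $(0,1)$. Letting $\kappa\to0$ in Proposition~\ref{computation}, we see that every number \eqref{value} is a limit of values of $h^1_{\top}$. These numbers fill $(0,\log d)$, and $s=0$ gives the value $\log d$. Proposition~\ref{supports} gives the other stated properties of these maps.

It remains to attain the value $0$. Let $g$ be as in Lemma~\ref{base}. Let $f$ be the endomorphism induced by $g\times g$ on the symmetric square $(\P^1\times\P^1)/\mathfrak S_2=\P^2$, as in \cite{Ue}. Then $J_1=J_2=\P^2$.

A disk whose first $n$ images under $f$ are small lifts to a connected set with the same property for $g\times g$. By \eqref{shrink}, its diameter is at most $Ce^{-cn}$. By Lemma~\ref{graph}, $A_n(\eps,\rho)$ is thus empty for $\eps$ and $\rho$ small and $n$ large. Theorem~\ref{C} gives $h^1_{\top}(f)=0$.

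The map $g$ has more than four postcritical points, so it is not a Latt\`es map, and its measure of maximal entropy is singular \cite{Zd}. The measure of maximal entropy of $f$ is then singular too, so $f$ is not a Latt\`es map. This completes the proof of Theorem~\ref{D}. \qed

\end{document}
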